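# The $L^1-L^\infty$ Estimate for the Schrödinger Equation in the Plane with Potentials of Critical Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for the $L^1-L^\infty$ estimate for the Schrödinger equation in $\mathbb R^2$, in a dilation invariant class of integrable potentials with no eigenvalue or p-wave resonance at zero. It lowers the decay required of the potential from $|x|^{-3-\epsilon}$ to $|x|^{-2}(\log|x|)^{-2-\epsilon}$, and it shows that the latter result is false for $\epsilon=0$.

## 1 Introduction

Our subject is the initial value problem
$$
i\partial_t u=Hu,\qquad u(x,0)=\phi(x),\qquad H:=-\Delta+V(x),\qquad x\in\mathbb R^2. \tag{1.1}
$$
The potential is a real function such that
$$
V\in L^1\cap L^q\quad\text{for some } q>1, \tag{1.2}
$$
$$
\lim_{|z|\to\infty}\int_{|x-z|\le |z|/2}|V(x)|\,\log\frac{|z|}{|x-z|}\,dx=0. \tag{1.3}
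$$
Both conditions are preserved by the scaling $V(x)\to a^2V(ax)$. The decay in (1.2) is that of the scale invariant space $L^1$, and the exponent $q$ only restricts the local singularities. Given (1.2), condition (1.3) holds if $|V|$ has an integrable radial majorant, or if $V\log(2+|x|)\in L^1$.

We define $H$ by its quadratic form on the Sobolev space $W_{1,2}$. It is self-adjoint, with essential spectrum $[0,\infty)$. We write $P_c$ for the projector onto its continuous subspace, $\mathcal B(X,Y)$ for the bounded operators from $X$ to $Y$, and $\langle x\rangle:=1+|x|$.

For $V=0$ the propagator has the kernel $(4\pi it)^{-1}e^{i|x-y|^2/4t}$. The problem is to decide for which potentials the resulting bound survives, that is, when
$$
\left\|e^{-itH}P_c\right\|_{\mathcal B(L^1,L^\infty)}\le \frac{C}{|t|},\qquad t\neq0. \tag{1.4}
$$

By a *zero energy solution* we mean a continuous function $u$ with $\Delta u=Vu$ in the sense of distributions. We assume that
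$$
\text{no nontrivial zero energy solution belongs to } L^r \text{ with } 1\le r<\infty. \tag{1.5}
$$
For rapidly decaying potentials this says that zero is neither an eigenvalue nor a p-wave resonance. An s-wave resonance is allowed. Some assumption of this kind is needed, because a p-wave resonance destroys the decay (1.4) even if $V$ has compact support [4], [13].

We show in Lemma 2.3 that, under (1.5), the zero energy solutions that are $O(\langle x\rangle^{1/2})$ are the multiples of a single function $\psi\neq0$. Set
$$
M(R):=\max_{|x|\le R}|\psi(x)|.
$$

**THEOREM 1.1** (The $L^1-L^\infty$ estimate). *Let $V$ satisfy (1.2), (1.3) and (1.5). Then (1.4) holds if and only if*
$$
\liminf_{|x|\to\infty}\frac{|\psi(x)|}{M(|x|)}>0. \tag{1.6}
$$
*In that case,*
$$
\left\|e^{-itH}P_c\right\|_{\mathcal B(L^p,L^{p'})}\le C|t|^{-(2/p-1)},\qquad 1\le p\le 2,\quad 1/p+1/p'=1. \tag{1.7}
$$

The criterion leads to an explicit condition on $V_-:=\max(-V,0)$.

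**THEOREM 1.2** (The critical decay).

*(a) Let $V$ satisfy (1.2), (1.3) and*
$$
\int V_-(x)\log(2+|x|)\,dx<\infty. \tag{1.8}
$$
*If no nontrivial zero energy solution tends to zero at infinity, then (1.4) and (1.7) hold. In particular, they hold for every $V\ge0$ that satisfies (1.2) and (1.3).*

*(b) For every $\epsilon>0$ there is a smooth radial potential with $|V(x)|\le\epsilon\langle x\rangle^{-2}\log^{-2}(2+|x|)$ such that no nontrivial zero energy solution tends to zero at infinity, and (1.4) is false.*

In dimensions one and three the estimate is known at the critical decay. Weder [16] proved it on the half-line when $\int x|V|\,dx<\infty$. For the line see Goldberg and Schlag [6] and Egorova, Kopylova, Marchenko and Teschl [3], and for $\mathbb R^3$ see Beceanu and Goldberg [2].

In the plane, the earlier results known to us assume $|V|\le C\langle x\rangle^{-\beta}$ with $\beta$ more than a full unit above the critical value $2$. Schlag [14] proved (1.4) for $\beta>3$ when zero is regular. Erdoğan and Green [4] proved it for $\beta>4$ when there is only an s-wave resonance. Theorem 1.2(a) contains both results. With faster decay, [4] also treats the obstructions excluded by (1.5), which we do not consider. The bounds on wave operators in [17], [8], [5] give (1.7) for $p>1$ and rapidly decaying $V$. For potentials of slower decay, Moulin [12] obtained the high energy part of (1.4), and Beceanu [1] studied the wave equation in an almost critical class.

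Our starting point is the idea of [16]. There a Volterra equation and Wiener's theorem show that the scattering data are Fourier transforms of finite measures, so that the propagator is a superposition of free one-dimensional kernels. We use a vector valued form of this argument, as is done in [2] and [1].

The logarithm in the free resolvent forces us to work on each dyadic interval of momenta separately, and two further steps are then needed. The first is a bound that is uniform as the interval approaches zero. It reduces to one scalar function, which plays the role of the regular solution divided by the Jost function, and which is bounded exactly when (1.6) holds. The second is the summation over the intervals. For this we estimate the modulus of continuity of the Green function in the Wiener norm, by means of a measure that does not depend on the interval. For radial potentials the substitution $x=\log r$ turns the weight in (1.8) into the first moment of [16].

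## 2 The $L^1-L^\infty$ Estimate

Conditions (1.2) and (1.3) are in force throughout. Decreasing $q$, we take $1<q\le 6/5$. Constants may depend on $V$. We write $\log^\pm r:=\max(\pm\log r,0)$.

Let $I$ be a compact interval, possibly a point. The Wiener algebra $\mathcal A(I)$ consists of the restrictions to $I$ of the functions $F(k)=\int e^{ik\tau}d\alpha(\tau)$, with $\alpha$ a finite complex measure. The norm is the infimum of the total variations of such $\alpha$. It dominates the maximum norm and decreases under restriction. It is invariant under conjugation, translation and dilation. Moreover, $\|e^{ikr}\|_{\mathcal A(I)}=1$ and
$$
\|F\|_{\mathcal A(I)}\le C\max_I\big(|F|+|I|\,|F'|\big). \tag{2.1}
$$
The norms for $I_\lambda:=[\lambda/2,3\lambda]$ and $I'_\lambda:=[\lambda/2,2\lambda]$ are denoted by $\|\cdot\|_\lambda$ and $\|\cdot\|'_\lambda$. They are always taken in the variable $k$.

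Let $C_0$ be the space of continuous functions on $\mathbb R^2$ that vanish at infinity. A bounded operator on $C_0$, or between $L^1$ spaces, extends with the same norm to functions with values in any Banach space. For $L^1$ one checks this on simple functions. For $C_0$ one applies linear functionals to finite sums $\sum f_j(x)b_j$.

The outgoing free resolvent $R_0(k)$ is convolution with $g(k|x|)$, where $g:=\frac i4H^{(1)}_0$. Put $\sigma(r):=\log(1+r^{-1/2})$.

**LEMMA 2.1.** *For $\lambda,r,r'>0$, and with $E(r):=g(kr)-\frac1{2\pi}\log^-(\lambda r)$,*
$$
\|g(kr)\|_\lambda\le C\sigma(\lambda r), \tag{2.2}
$$
$$
\|E(r)-E(r')\|_\lambda\le C\min(1,\lambda|r-r'|). \tag{2.3}
$$
*If $T\ge1$, $0<h\le\lambda/T$ and $D_h(r):=g((k+h)r)-g(kr)$, then*
$$
\|D_h(r)\|'_\lambda+\lambda^{-1}\|\partial_rD_h(r)\|'_\lambda\le C\min\big((1+\lambda r)^{-1/2},\,T^{-1}(1+\lambda r)^{1/2}\big). \tag{2.4}
$$

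*Proof:* By dilation we take $\lambda=1$. The expansions of the Hankel functions at zero and at infinity give $g(z)=e^{iz}a_0(z)$ and $zg'(z)=e^{iz}a_1(z)$, where
$$
|a_0|+|za_0'|\le C\sigma(z),\qquad |a_1|+|za_1'|\le C(1+z)^{1/2},\qquad z>0.
$$
By (2.1) we obtain (2.2) and
$$
\|\partial_kg(kr)\|_1+r\|\partial_rg(kr)\|_1\le C(1+r)^{1/2}.
$$

Bessel's equation reads $(zg')'=-zg$, and $zg'\to-1/2\pi$ as $z\to0$. Hence, for $r<1$,
$$
E'(r)=-\frac{k^2}{r}\int_0^rg(ks)\,s\,ds,
$$
which is bounded in norm. For $r>1$ both $E$ and $E'$ are bounded by the estimates above. This proves (2.3).

Bessel's equation also gives $\partial_k\partial_rg(kr)=-kr\,g(kr)$, whose norm is at most $C(1+r)^{1/2}$. Integrating the $k$ derivatives over an interval of length $h$ we get the second bound in (2.4). It implies the first one if $r\le1$. If $r\geq1$, the first bound holds for each of the two terms of $D_h$. ∎

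We need the absence of exceptional positive energies, which is known. Let $V\in L^q(\mathbb R^2)$ be real, with $1<q\le6/5$, and let $k>0$. Ionescu and Schlag [7] proved that a solution of $u=-R_0(k)Vu$ with $Vu\in L^q$ belongs to $\ker(H-k^2)\subset L^2$. Koch and Tataru [10] proved that this kernel is trivial.

**PROPOSITION 2.2** (The Green function). *For $k>0$ the operator $1+R_0(k)V$ is invertible on $C_0$. Define*
$$
G_k(\cdot,y):=g(k|\cdot-y|)-(1+R_0(k)V)^{-1}R_0(k)V\,g(k|\cdot-y|).
$$
*For every $\lambda_0>0$ there is a constant $C$ such that*
$$
\big\|G_k(x,y)-g(k|x-y|)\big\|_\lambda\le C,\qquad \lambda\ge\lambda_0,\quad x,y\in\mathbb R^2. \tag{2.5}
$$

*Proof:* The function $\sigma(|x|)$ belongs to $L^r$ for $4<r<\infty$, and $q'\ge6$. By (2.2) and Hölder's inequality, the following two quantities are at most $C\lambda^{-2/q'}\|V\|_{L^q}$: the norm of the operator $R_0V$ on $C_0(\mathbb R^2;\mathcal A(I_\lambda))$, and the norm of $R_0Vg(k|\cdot-y|)$ in that space. For large $\lambda$ a Neumann series gives (2.5).

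Fix $k_0>0$. Approximating $V$ in $L^q$ by continuous functions of compact support, we see from the Arzelà–Ascoli theorem that $R_0(k_0)V$ is compact on $C_0$. By the results just quoted, $1+R_0(k_0)V$ is injective, and therefore invertible.

Let $I$ be an interval centered at $k_0$ that shrinks to $k_0$. By (2.1), $\|g(kr)-g(k_0r)\|_{\mathcal A(I)}\to0$ for each $r>0$. By (2.2) and dominated convergence this also holds in $L^{q'}(\mathbb R^2)$, with $r=|x|$. Thus $1+R_0V$ is invertible on $C_0(\mathbb R^2;\mathcal A(I))$ when $I$ is small. As in the proof of Wiener's theorem, a finite smooth partition of unity in $k$ now gives (2.5) for $\lambda$ in any compact subset of $(0,\infty)$. ∎

We introduce the measures
$$
\mu_{k,y}:=\delta_y-V(x)G_k(x,y)\,dx,\qquad\text{for which}\qquad G_k(x,y)=\int g(k|x-z|)\,d\mu_{k,y}(z). \tag{2.6}
$$
Let $(g_j,G_j,\mu_j)$, $j=1,2$, each be a triple $(g(k|\cdot|),G_k,\mu_k)$ for some $k>0$, or the complex conjugate of one. For $x\ne y$, by (2.6),
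$$
\iint g_1(x'-y')\,d\mu_{1,x}(x')\,d\mu_{2,y}(y')=G_1(y,x)-\int VG_1(\cdot,x)G_2(\cdot,y).
$$
The same formula holds with $g_2$ on the left and $G_2(x,y)$ in place of $G_1(y,x)$. Taking equal triples we find that $G_k$ is symmetric. In general, subtraction gives
$$
G_1(x,y)-G_2(x,y)=\iint(g_1-g_2)(x'-y')\,d\mu_{1,x}(x')\,d\mu_{2,y}(y'). \tag{2.7}
$$
We have $\operatorname{Im}g(k|z|)=\frac14J_0(k|z|)=\frac1{8\pi}\int_{S^1}e^{ik\omega\cdot z}d\omega$. So, with $\hat\mu(\xi):=\int e^{i\xi\cdot z}d\mu(z)$,
$$
e_k(x,y):=\operatorname{Im}G_k(x,y)=\frac14\iint J_0(k|x'-y'|)\,d\mu_{k,x}\,d\overline{\mu_{k,y}}=\frac1{8\pi}\int_{S^1}\hat\mu_{k,x}(k\omega)\,\overline{\hat\mu_{k,y}(k\omega)}\,d\omega. \tag{2.8}
$$
The last expression is continuous in $(k,x,y)$, and it defines $e_k$ also for $x=y$.

The map $k\mapsto g(k|\cdot|)\in L^{q'}\cap L^{2q'}$ is continuous for $\operatorname{Im}k\ge0$, $k\ne0$. Hence the definition of $G_k$ extends continuously to a neighborhood of $(0,\infty)$ in the closed upper half-plane. If $\operatorname{Im}k>0$ and $f\in C_c^\infty$, the bounded function $u=\int G_k(\cdot,y)f(y)\,dy$ satisfies $u=R_0(k)(f-Vu)\in W_{1,2}$, so that $u=(H-k^2)^{-1}f$.

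By Stone's formula the positive spectrum is absolutely continuous, and $P_c$ is the spectral projector of $(0,\infty)$. For continuous $F$ with compact support in $(0,\infty)$, the operator $F(H)$ has the continuous kernel
$$
\frac2\pi\int_0^\infty F(k^2)\,e_k(x,y)\,k\,dk. \tag{2.9}
$$

We turn to zero energy. For $1\le R\le\infty$ let
$$
w_R(x):=\min(R,\langle x\rangle),\qquad N_R(x,z):=\frac1{2\pi}\log\frac{w_R(x)}{\min(R,|x-z|)},\qquad s(x,z):=\log^+\frac{\langle z\rangle}{2|x-z|}.
$$
The kernel $N_R$ takes the place of the Volterra kernel of the Jost solution, in the sense that it is small when $w_R(z)\ll w_R(x)$. More precisely,
$$
|N_R(x,z)|\le C\left(\frac{w_R(z)}{w_R(x)}\right)^{1/2}\big(1+s(x,z)\big). \tag{2.10}
$$
To see this, put $a:=w_R(z)/w_R(x)$ and $d:=\min(R,|x-z|)$, and observe that $|d-w_R(x)|\le w_R(z)$. If $a\le1/2$, then $2\pi|N_R|\le2a$. If $a>1/2$, then
$$
-\log(1+a)\le 2\pi N_R\le\log\frac{2w_R(z)}{d}\le\log4+s(x,z).
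$$

By (1.2) and (1.3), the quantity
$$
\kappa(A):=\sup_z\int_{\langle x\rangle\ge A}|V(x)|\big(1+s(x,z)\big)\,dx
$$
is finite for $A\geq 1$ and tends to zero as $A\to\infty$. It follows from (2.10) that
$$
\int_{\langle x\rangle\ge A}w_R(x)^{1/2}\,|V(x)N_R(x,z)|\,dx\le C\kappa(A)\,w_R(z)^{1/2}. \tag{2.11}
$$
We also use $N_R$ for the integral operator with this kernel. For $f$ with values in a Banach space we set $[f]_R:=\int w_R^{1/2}\|f\|\,dx$.

**LEMMA 2.3.** *Assume (1.5).*

*(a) The zero energy solutions that are $O(\langle x\rangle^{1/2})$ form a space of dimension one.*

*(b) There are $C$ and $R_1$ such that, for $R_1\le R<\infty$ and every integrable $f$ with values in any Banach space,*
$$
[f]_R\le C\Big([f+VN_Rf]_R+\Big\|\int f\,dx\Big\|\Big). \tag{2.12}
$$

*Proof:* Let $X:=L^1(\langle x\rangle^{1/2}dx)$. If $V$ is continuous with compact support, the map $z\mapsto\langle z\rangle^{-1/2}VN_\infty(\cdot,z)\in X$ is continuous and vanishes at infinity. Its range is then precompact, and so $VN_\infty$ is compact on $X$. The same follows for general $V$: we cut off its tail by (2.11), and approximate the rest in $L^q$. Therefore
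$$
\mathcal Pf:=\Big(f+VN_\infty f,\ \int f\,dx\Big)
$$
is a Fredholm operator of index $-1$ from $X$ to $X\oplus\mathbb C$.

Suppose that $\mathcal Pf=0$, and let $u:=-N_\infty f=\frac1{2\pi}\log|\cdot|*f$. Then $\Delta u=f=Vu$. As $\|s(\cdot,z)\|_{L^r}=C_r\langle z\rangle^{2/r}$, and $\langle x\rangle$ is comparable to $\langle z\rangle$ where $s\ne0$, (2.10) and Minkowski's inequality show that $u\in L^r$ for $4<r<\infty$. By elliptic regularity $u$ is continuous. By (1.5), $u=0$, and so $f=0$.

Thus $\mathcal P$ is injective, and its range is closed and has codimension one. The annihilator of the range consists of the pairs $(u,c)$ with $u=O(\langle x\rangle^{1/2})$ and
$$
u(z)+\int N_\infty(x,z)V(x)u(x)\,dx+c=0.
$$
Any such $u$ is a zero energy solution, and it determines $c$. Conversely, if $u$ is a zero energy solution of this growth, the sum of the first two terms is harmonic. By (2.11) it is $O(\langle z\rangle^{1/2})$, hence constant. This proves (a).

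The operator $\mathcal P$ has a bounded left inverse, which extends to vector valued functions. So (2.12) holds for $R=\infty$ whenever $[f]_\infty<\infty$.

For finite $R$ let $f_1$ be the restriction of $f$ to $\langle x\rangle\le R/2$. Put $f_2:=f-f_1$ and $F:=f+VN_Rf$. By (2.11),
$$
[f_2]_R\le[F]_R+C\kappa(R/2)[f]_R.
$$
The kernels $N_R$ and $N_\infty$ agree when $\langle x\rangle,\langle z\rangle\le R/2$. Hence $f_1+VN_\infty f_1$ equals $F-VN_Rf_2$ for $\langle x\rangle\le R/2$, and it equals $VN_\infty f_1$ elsewhere. Again by (2.11),
$$
[f_1+VN_\infty f_1]_\infty\le[F]_R+C[f_2]_R+C\kappa(R/2)[f]_R.
$$
Moreover, $[f_1]_\infty=[f_1]_R$ and $\|\int f_1\|\le\|\int f\|+[f_2]_R$. We apply the case $R=\infty$ to $f_1$ and absorb the terms with $\kappa(R/2)$. This gives (b). ∎

From now on we assume (1.5). The solution $\psi$ is nearly constant on large annuli. Let $b(R)$ be its value at the point $(R,0)$.

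**LEMMA 2.4.** *For large $R$ we have $M(2R)\le CM(R)$. As $R\to\infty$,*
$$
\frac{\psi(Rx)-b(R)}{M(R)}\to0\quad\text{locally uniformly in }\mathbb R^2\setminus\{0\}. \tag{2.13}
$$

*Proof:* Let $M^*(R):=\sup_{r\ge R}(R/r)^{1/2}M(r)$ and $\psi_R(x):=\psi(Rx)/M^*(R)$. Then $|\psi_R|\le\max(1,|x|^{1/2})$ and $\Delta\psi_R=R^2V(Rx)\psi_R$.

Restrict the right-hand side to a fixed compact annulus centered at the origin. By (1.2) and (1.3), its logarithmic potential tends to zero uniformly on the annulus. The difference between $\psi_R$ and this potential is harmonic and uniformly bounded there. Hence any sequence $R\to\infty$ has a subsequence along which $\psi_R$ converges locally uniformly in $\mathbb R^2\setminus\{0\}$. The limit is harmonic, bounded near zero and $O(|x|^{1/2})$ at infinity, so it is constant. This proves (2.13) with $M^*$ in place of $M$. In particular,
$$
M(2R)\le M(R)+o(1)M^*(R).
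$$

It remains to compare $M^*$ and $M$. For large $R$ choose $r\ge R$ with $(R/r)^{1/2}M(r)\ge0.9\,M^*(R)$. If $r\ge2R$, then
$$
M(r)\le(1+o(1))M^*(r/2)\le(1+o(1))\Big(\frac r{2R}\Big)^{1/2}M^*(R),
$$
which contradicts the choice of $r$. So $r<2R$, and $0.9\,M^*(R)\le M(2R)\le M(R)+o(1)M^*(R)$. Hence $M^*(R)\le2M(R)$, and both assertions follow. ∎

For $\lambda>0$ we use the notation
$$
R:=1/\lambda,\qquad \rho(x):=\min(1,\lambda\langle x\rangle),\qquad m(k,y):=\mu_{k,y}(\mathbb R^2).
$$
Given an interval $I\subset I_\lambda$, we regard $\mu_{k,y}$ as a measure with values in $\mathcal A(I)$. Its variation is
$$
|\mu_y|:=\delta_y+|V(x)|\,\|G_k(x,y)\|_{\mathcal A(I)}\,dx.
$$
By Proposition 2.2 this is a finite measure for each $\lambda$. Fix $\zeta\in C_c^\infty(\{|x|<2\})$ with $\zeta=1$ for $|x|\le1$, and put $\zeta_R:=\zeta(\cdot/R)$.

**PROPOSITION 2.5** (Low energies). *Let $I\subset I_\lambda$ be a compact interval or a point, and let $\|\cdot\|$ be the norm of $\mathcal A(I)$. As $\lambda\to0$, uniformly in $y$ and $I$,*
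$$
S:=\int\rho^{1/2}\,d|\mu_y|\le C\rho(y)^{1/2}+o(1)\|m\|, \tag{2.14}
$$
$$
\big\|b(R)\,m-\zeta_R(y)\psi(y)\big\|\le M(R)\big(C\rho(y)^{1/2}+o(1)\|m\|\big). \tag{2.15}
$$

*Proof:* By (2.3) with $r=|x-z|$ and $r'=\langle x\rangle$,
$$
\big\|g(k|x-z|)-g(k\langle x\rangle)-N_R(x,z)\big\|\le C\rho(z).
$$
By (2.2), $\|g(k\langle x\rangle)\|\le C\rho(x)^{-1/4}$. Inserting these bounds in (2.6) we obtain
$$
\Big\|G_k(x,y)-\int N_R(x,z)\,d\mu_{k,y}(z)\Big\|\le C\rho(x)^{-1/4}\big(\|m\|+S\big). \tag{2.16}
$$

Let $f:=VG_k(\cdot,y)$. Since $\rho=\lambda w_R$ and $\int\rho^{1/4}|V|\,dx\to0$, (2.16) and (2.11) give
$$
\lambda^{1/2}[f+VN_Rf]_R\le C\rho(y)^{1/2}+o(1)\big(\|m\|+S\big).
$$
Also $\int f=1-m$, $\ S=\rho(y)^{1/2}+\lambda^{1/2}[f]_R$, and $\lambda\le\rho(y)$. We apply (2.12) and absorb the term $o(1)S$. This proves (2.14).

For a continuous function $v$ define the compactly supported distribution
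$$
\eta[v]:=-2\nabla\cdot(v\nabla\zeta_R)+v\Delta\zeta_R-k^2\zeta_Rv.
$$
Then $\eta[1]=(-\Delta-k^2)\zeta_R$ and $\eta[\psi]=(-\Delta+V-k^2)(\zeta_R\psi)$. Therefore $R_0\eta[1]=\zeta_R$, and
$$
U:=R_0\eta[\psi]=\zeta_R\psi+R_0V\zeta_R\psi.
$$
By (2.6),
$$
\int U\,d\mu_{k,y}=\int\zeta_R\psi\,d\mu_{k,y}+\int V\zeta_R\psi\,G_k(\cdot,y)\,dx=\zeta_R(y)\psi(y). \tag{2.17}
$$

To estimate $U$ we rescale to $R=1$. As functions with values in $\mathcal A(I_1)$, the kernel $g(k|x|)$ and its gradient are locally integrable, smooth for $x\neq0$, and bounded for $|x|\geq1$. The derivatives of $\zeta$ vanish in the unit disc. It follows that
$$
\sup_x\|R_0\eta[v](x)\|+R\sup_{|x|\le R/2}\|\nabla R_0\eta[v](x)\|\le C\max_{|z|\le2R}|v(z)|,
$$
$$
\|R_0\eta[v](0)\|\le C\int_{|z|\le2}(1+\log^-|z|)\,|v(Rz)|\,dz.
$$
We use the first inequality with $v=\psi$ and the second with $v=\psi-b(R)$. By Lemma 2.4 and dominated convergence,
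$$
\|U(x)-U(0)\|\le CM(R)\rho(x),\qquad \|U(0)-b(R)\|=o(1)M(R).
$$
Now (2.17) bounds the left-hand side of (2.15) by $M(R)(CS+o(1)\|m\|)$, and (2.14) completes the proof. ∎

We call a bounded continuous function $\theta>0$ a *$\lambda$-weight* if $\theta(x')\le2\theta(x)$ whenever $|x-x'|\le1/\lambda$. Let
$$
\nu_y:=\delta_y+\delta_0+|V(x)|\,dx.
$$
This measure does not depend on $\lambda$, and its mass is $2+\|V\|_{L^1}$.

**PROPOSITION 2.6** (The uniform Wiener bound). *Assume (1.6), and take $I=I_\lambda$. There is a constant $C$ such that, for all $\lambda>0$, all $y$ and all $\lambda$-weights $\theta$,*
$$
\|m\|_\lambda\le C,\qquad S_\theta:=\int\theta\rho^{1/2}\,d|\mu_y|\le C\int\theta\,d\nu_y. \tag{2.18}
$$

*Proof:* Let $\lambda$ be small. By (1.6), $|b(R)|\ge cM(R)$. Then (2.15) gives $\|m\|_\lambda\le C$, and (2.14) gives $S\le C$.

The atom at $y$ and the region $\langle x\rangle\le R$ contribute at most $\theta(y)+2\theta(0)S$ to $S_\theta$. If $\langle x\rangle\ge R$, then $\rho(x)=1$, and $N_R(x,z)$ vanishes unless $|x-z|\le R$. By (2.16) and (2.11), this region contributes at most
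$$
C\int\theta|V|\,dx+2\int\theta(z)\int_{\langle x\rangle\ge R}|V(x)N_R(x,z)|\,dx\,d|\mu_y|(z)\le C\int\theta|V|\,dx+C\kappa(R)S_\theta.
$$
The last term is absorbed for $\lambda\le\lambda_0$, with $\lambda_0$ independent of $y$ and $\theta$.

For $\lambda\ge\lambda_0$, (2.2) and (2.5) give $\|G_k(x,y)\|_\lambda\le C(1+\log^-(\lambda|x-y|))$. By Hölder's inequality,
$$
\int\theta(x)|V(x)|\log^-(\lambda|x-y|)\,dx\le C\theta(y).
$$
Hence $\int\theta\,d|\mu_y|\le C\int\theta\,d\nu_y$, which implies both bounds. ∎

The next lemma converts bounds in the Wiener algebra into decay in time.

**LEMMA 2.7.** *Let $\chi\in C_c^\infty((1/2,2))$, $F\in\mathcal A(I_\lambda)$ and $T:=\lambda^2|t|\ge1$. Then*
$$
|t|\left|\int e^{-itk^2}\chi(k/\lambda)F(k)\,k\,dk\right|\le CT^{-1/2}\|F\|_\lambda+CT^{1/2}\sup_{0<h\le\lambda/T}\|F(\cdot+h)-F\|'_\lambda. \tag{2.19}
$$

*Proof:* By dilation we take $\lambda=1$. Extend $F$ to $\mathbb R$ as the transform of a measure of total variation at most $2\|F\|_1$. Choose $\tilde\chi\in C_c^\infty((1/2,2))$ equal to one on the support of $\chi$. Then $\tilde\chi F=\int e^{ik\tau}\varphi(\tau)\,d\tau$ with $\int|\varphi|\le C\|F\|_1$. The integral in (2.19) equals $\int K\varphi\,d\tau$, where
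$$
K(\tau):=\int e^{-itk^2+ik\tau}\chi(k)\,k\,dk.
$$
This is the convolution of the free one-dimensional kernel with a fixed Schwartz function, so $|K|\le CT^{-1/2}$. For $|\tau|\le T/2$, two integrations by parts give $|K|\le CT^{-2}$.

For $|\tau|\ge T/2$, the mean of $|e^{ih\tau}-1|$ over $0<h<1/T$ is bounded below by a positive constant. Hence
$$
\int_{|\tau|\ge T/2}|\varphi|\,d\tau\le C\sup_{0<h\le1/T}\int|e^{ih\tau}-1|\,|\varphi(\tau)|\,d\tau.
$$
The transform of $(e^{ih\tau}-1)\varphi$ is
$$
\tilde\chi(k)\big(F(k+h)-F(k)\big)+\big(\tilde\chi(k+h)-\tilde\chi(k)\big)F(k+h).
$$
So the last integral is at most $C\|F(\cdot+h)-F\|'_1+Ch\|F\|_1$. These bounds give (2.19). ∎

*Proof of Theorem 1.1:* Suppose first that (1.6) holds. Let $\theta$ be an even $\lambda$-weight. Let $\Phi$ be a function on $\mathbb R^2$, with values in $\mathcal A(I_\lambda)$ or $\mathcal A(I'_\lambda)$, such that
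$$
\|\Phi(z)\|\le C\theta(z),\qquad\|\Phi(z)-\Phi(z')\|\le C\min(1,\lambda|z-z'|)\big(\theta(z)+\theta(z')\big). \tag{2.20}
$$
Write
$$
\Phi(x'-y')=\Phi(0)+[\Phi(x')-\Phi(0)]+[\Phi(-y')-\Phi(0)]+Q(x',y').
$$
The first bracket has norm at most $C\rho(x')(\theta(x')+\theta(0))$, and similarly for the second. Grouping the four terms of $Q$ into pairs, in the two possible ways, we get
$$
\|Q(x',y')\|\le C\rho(x')^{1/2}\rho(y')^{1/2}\big(\theta(x'-y')+\theta(x')+\theta(y')+\theta(0)\big).
$$

We integrate this decomposition. A variable that is absent from a term produces a factor $m$. In the other variables we use (2.18), with a translate of $\theta$ or with the weight $1$. Since $\nu_x,\nu_y\ge\delta_0$, the result is
$$
\left\|\iint\Phi(x'-y')\,d\mu_{k,x}(x')\,d\mu_{k,y}(y')\right\|\le C\iint\theta(x'-y')\,d\nu_x(x')\,d\nu_y(y'). \tag{2.21}
$$
The same bound holds if one of the measures is conjugated. In the norm $\|\cdot\|'_\lambda$ it also holds with $\mu_{k+h,x}$ in place of $\mu_{k,x}$, for $0<h\le\lambda$.

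The function $J_0(k|z|)$ is an average of the functions $e^{ik\omega\cdot z}$, so it satisfies (2.20) with $\theta=1$. By (2.8) and (2.21),
$$
\|e_k(x,y)\|_\lambda\le C. \tag{2.22}
$$

Now let $T=\lambda^2|t|\ge1$ and $0<h\le\lambda/T$. By (2.4), the function $\Phi(z)=T^{1/2}D_h(|z|)$ satisfies (2.20) with the $\lambda$-weight
$$
\theta_\lambda(z):=\min\left(\frac{\lambda^2|t|}{1+\lambda|z|},\ \frac{1+\lambda|z|}{\lambda^2|t|}\right)^{1/2}.
$$
By (2.7) and (2.21), for $x\neq y$,
$$
T^{1/2}\|e_{k+h}(x,y)-e_k(x,y)\|'_\lambda\le C\iint\theta_\lambda(x'-y')\,d\nu_x\,d\nu_y. \tag{2.23}
$$
The quotient $\lambda^2|t|/(1+\lambda|z|)$ at least doubles when $\lambda$ is doubled. Therefore, uniformly in $z$ and $t$,
$$
\sum_{\lambda\in2^{\mathbb Z}}\theta_\lambda(z)\le C. \tag{2.24}
$$

Choose $\chi\geq0$ as in Lemma 2.7 with $\sum_{\lambda\in2^{\mathbb Z}}\chi(k/\lambda)=1$ for $k>0$, and set
$$
K_{t,\lambda}(x,y):=\frac2\pi\int e^{-itk^2}\chi(k/\lambda)\,e_k(x,y)\,k\,dk.
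$$
If $T<1$, (2.22) gives $|t|\,|K_{t,\lambda}|\le CT$. If $T\ge1$ we use (2.19), (2.22) and (2.23). Summing with the help of (2.24),
$$
|t|\sum_\lambda|K_{t,\lambda}(x,y)|\le C\sum_\lambda\min(T,T^{-1/2})+C\iint\sum_\lambda\theta_\lambda(x'-y')\,d\nu_x\,d\nu_y\le C.
$$
By (2.9) and the spectral theorem, the partial sums of the operators with kernels $K_{t,\lambda}$ converge strongly in $L^2$ to $e^{-itH}P_c$. This proves (1.4). Interpolation with the $L^2$ bound gives (1.7).

Conversely, suppose that (1.4) holds. Take an odd function $F\in C_c^\infty(\mathbb R)$, not identically zero, whose restriction to the positive axis is nonnegative and supported in $[1,4]$. Then $F(E)=\int e^{-i\tau E}\varphi(\tau)\,d\tau$, where $\varphi$ is a Schwartz function with $\varphi(0)=0$. By (1.4),
$$
\|F(H/\lambda^2)P_c\|_{\mathcal B(L^1,L^\infty)}\le C\lambda^2\int\frac{|\varphi(\tau)|}{|\tau|}\,d\tau\le C\lambda^2.
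$$
Evaluating the continuous kernel (2.9) on the diagonal, we deduce that
$$
\min_{k\in I_\lambda}e_k(y,y)\le C\qquad\text{for all }\lambda>0\text{ and }y\in\mathbb R^2. \tag{2.25}
$$

Assume that (1.6) fails. By (2.13) there are $R_j\to\infty$ with $b(R_j)/M(R_j)\to0$. Choose $y_j$ with $|y_j|\le R_j$ and $|\psi(y_j)|=M(R_j)$. Again by (2.13), $|y_j|/R_j\to0$. So $\rho(y_j)\to0$ when $\lambda=\lambda_j:=1/R_j$.

We apply Proposition 2.5 with $I=\{k\}$, for $k\in I_{\lambda_j}$. Inequality (2.15) gives $1\le o(1)(1+|m(k,y_j)|)$. Thus $|m(k,y_j)|\to\infty$, uniformly in $k\in I_{\lambda_j}$. By (2.14),
$$
|\hat\mu_{k,y_j}(k\omega)-m(k,y_j)|\le C\int\rho\,d|\mu_{y_j}|=o(1)\,|m(k,y_j)|.
$$
By (2.8), $e_k(y_j,y_j)\to\infty$ uniformly in $k\in I_{\lambda_j}$. This contradicts (2.25). ∎

*Proof of Theorem 1.2:* (a) Since $V\in L^q$, zero energy solutions satisfy $|u(x)|\le C\int_{|z-x|\le1}|u(z)|\,dz$ with $C$ independent of $x$ (see [15, Section C.1]). A solution in $L^r$, $r<\infty$, therefore tends to zero at infinity, and (1.5) holds.

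Suppose that (1.6) fails. By (2.13) there is an increasing sequence $R_j\to\infty$ with $\max_{|x|=R_j}|\psi|=o(M(R_j))$. For $|x|\ge A\ge1$ let
$$
v_A(x):=\frac1{2\pi}\int_{|z|>A}\log\frac{2|x||z|}{|x-z|}\,V_-(z)\,dz.
$$
The logarithm lies between $0$ and $C(\log(2+|z|)+\log^-|x-z|)$. By (1.2) and (1.8), $v_A\ge0$ and $\sup v_A\to0$ as $A\to\infty$. Moreover, $\Delta v_A=-V_-$ for $|x|>A$.

Kato's inequality gives $\Delta|\psi|\ge-V_-|\psi|$. So, for $i<j$, the function $|\psi|-M(R_j)v_{R_i}$ is subharmonic in $R_i<|x|<R_j$. By the maximum principle,
$$
\max_{R_i\le|x|\le R_j}|\psi|\le\epsilon_iM(R_j)\quad\text{for all }j>i,\qquad\text{where }\epsilon_i\to0.
$$
Fixing $i$ with $\epsilon_i<1$, we find that $M(R_j)=M(R_i)$ for all $j>i$. Thus $\psi$ is bounded. The same inequality then shows that $\psi$ tends to zero at infinity, contrary to the hypothesis. Hence (1.6) holds, and Theorem 1.1 applies.

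If $V\ge0$, the modulus of a zero energy solution is subharmonic. It can tend to zero at infinity only if it vanishes identically.

(b) Let $\varphi$ be a smooth real radial function that is constant near the origin and that, for large $|x|$, equals $\sqrt\ell\,\sin\sqrt\ell$ with $\ell:=\log\log|x|$. For small $a>0$ put
$$
\psi:=e^{a\varphi},\qquad V:=\frac{\Delta\psi}{\psi}=a\Delta\varphi+a^2|\nabla\varphi|^2.
$$
For large $|x|$ the first two derivatives of $\varphi$ with respect to $\ell$ are bounded, and $|\nabla\ell|^2=-\Delta\ell=(|x|\log|x|)^{-2}$. Hence
$$
|V|\le Ca\langle x\rangle^{-2}\log^{-2}(2+|x|).
$$
In particular (1.2) and (1.3) hold. We take $a$ so small that $Ca\le\epsilon$ and $|x|^2|V|<1$.

Let $u$ be a zero energy solution that tends to zero at infinity. In the variable $\log|x|$, its angular Fourier coefficients satisfy $u_n''=(n^2+|x|^2V)u_n$. For $n\ne0$ the coefficient in this equation is positive and $u_n$ vanishes at both ends of the line, so $u_n=0$. The coefficient $u_0$ is bounded at the origin, so it is a multiple of $\psi$. As $\psi$ is unbounded, $u_0=0$. Thus $u=0$, and (1.5) holds as in (a).

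Finally, $\psi$ is $O(\langle x\rangle^{1/2})$ and $\liminf_{|x|\to\infty}\psi=0$. So (1.6) fails, and by Theorem 1.1 so does (1.4). ∎

We end with the space-time bounds that are used in the study of nonlinear equations. Call a pair $(r,p)$ admissible if $1/r+1/p=1/2$ and $2\le p<\infty$.

**PROPOSITION 2.8** (Strichartz estimates). *Let $V$ satisfy (1.2), (1.3), (1.5) and (1.6). For any admissible pairs $(r,p)$ and $(r_1,p_1)$,*
$$
\|e^{-itH}P_c\phi\|_{L^r(\mathbb R,L^p)}\le C\|\phi\|_{L^2},\qquad
\left\|\int_0^te^{-i(t-\tau)H}P_cf(\tau)\,d\tau\right\|_{L^r(\mathbb R,L^p)}\le C\|f\|_{L^{r_1'}(\mathbb R,L^{p_1'})}.
$$

*Proof:* The family $e^{-itH}P_c$ is bounded on $L^2$ and satisfies (1.4). These are the hypotheses of Theorem 1.2 of [9], with decay exponent one. ∎

For the use of such bounds in nonlinear initial value problems see [11].

## References

[1] M. Beceanu, Decay estimates for the wave equation in two dimensions, J. Differential Equations **260** (2016), 5378–5420.

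[2] M. Beceanu and M. Goldberg, Schrödinger dispersive estimates for a scaling-critical class of potentials, Comm. Math. Phys. **314** (2012), 471–481.

[3] I. Egorova, E. Kopylova, V. A. Marchenko and G. Teschl, Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited, Russian Math. Surveys **71** (2016), 391–415.

[4] M. B. Erdoğan and W. R. Green, Dispersive estimates for Schrödinger operators in dimension two with obstructions at zero energy, Trans. Amer. Math. Soc. **365** (2013), 6403–6440.

[5] M. B. Erdoğan, M. Goldberg and W. R. Green, On the $L^p$ boundedness of wave operators for two-dimensional Schrödinger operators with threshold obstructions, J. Funct. Anal. **274** (2018), 2139–2161.

[6] M. Goldberg and W. Schlag, Dispersive estimates for Schrödinger operators in dimensions one and three, Comm. Math. Phys. **251** (2004), 157–178.

[7] A. D. Ionescu and W. Schlag, Agmon–Kato–Kuroda theorems for a large class of perturbations, Duke Math. J. **131** (2006), 397–440.

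[8] A. Jensen and K. Yajima, A remark on $L^p$-boundedness of wave operators for two dimensional Schrödinger operators, Comm. Math. Phys. **225** (2002), 633–637.

[9] M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. **120** (1998), 955–980.

[10] H. Koch and D. Tataru, Carleman estimates and absence of embedded eigenvalues, Comm. Math. Phys. **267** (2006), 419–449.

[11] F. Linares and G. Ponce, "Introduction to Nonlinear Dispersive Equations", second edition, Springer, New York, 2015.

[12] S. Moulin, High frequency dispersive estimates in dimension two, Ann. Henri Poincaré **10** (2009), 415–428.

[13] M. Murata, Asymptotic expansions in time for solutions of Schrödinger-type equations, J. Funct. Anal. **49** (1982), 10–56.

[14] W. Schlag, Dispersive estimates for Schrödinger operators in dimension two, Comm. Math. Phys. **257** (2005), 87–117.

[15] B. Simon, Schrödinger semigroups, Bull. Amer. Math. Soc. **7** (1982), 447–526.

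[16] R. Weder, The $L^p-L^{p'}$ estimate for the Schrödinger equation on the half-line, J. Math. Anal. Appl. **281** (2003), 233–243.

[17] K. Yajima, $L^p$-boundedness of wave operators for two dimensional Schrödinger operators, Comm. Math. Phys. **208** (1999), 125–152.
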